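\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\sL}{\mathcal L}
\newcommand{\sE}{\mathcal E}
\newcommand{\sK}{\mathcal K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fu}{\mathfrak u}
\newcommand{\av}[1]{\langle #1\rangle}

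\begin{document}
\title[Sharp Liapounov exponents]{Sharp Liapounov Exponents for the Stochastic Heat Equation with Spatially-Colored Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H15; Secondary 35R60, 81V70}
\keywords{Stochastic heat equation, L\'evy processes, intermittency, Hartree energy}

\begin{abstract}
We study the moments of the solution to
\[
\frac{\partial}{\partial t}u_t(x)=(\sL u_t)(x)+b(u_t(x))+\sigma(u_t(x))\dot F_t(x),
\]
where $\sL$ generates a L\'evy process and the Gaussian noise $\dot F$ is white in time, with spatial correlation $f$. Foondun and Khoshnevisan bounded the $p$th moment Liapounov exponent $\gamma(p)$ by means of the potential of $f$. We replace their bound by one that is optimal as $p\to\infty$, under their hypotheses and no others. For $\sigma(u)=\kappa u$ and $b\equiv0$ the result is
\[
\gamma(p)=p\,J\big((1+o(1))\kappa^2p\big),
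\]
where $J$ is a mean-field energy, equal to the Hartree energy when $\sL$ is symmetric. An example shows that the $o(1)$ cannot be moved outside $J$.

For a class of generators that includes the Laplacian and all stable generators, we also determine every $\gamma(p)$, $p\ge2$, up to a constant factor in $\kappa^2$, uniformly in $p$, $\kappa$ and $f$.
\end{abstract}
\maketitle

\section{Introduction and Statements of Main Results}

This paper is about the growth in time of the moments of the mild solution to
\begin{equation}\label{heat}
\frac{\partial}{\partial t}u_t(x)=(\sL u_t)(x)+b(u_t(x))+\sigma(u_t(x))\dot F_t(x),\qquad t>0,\ x\in\R^d,
\end{equation}
interpreted as in Walsh \cite{Walsh}. The setting is that of Foondun and Khoshnevisan \cite{FK}, whose results we quote with the numbering of the arXiv version.

Thus $b$ and $\sigma$ are Lipschitz, and $u_0$ is nonrandom, bounded and measurable. The operator $\sL$ generates a L\'evy process $X$ with characteristic exponent $\Psi$, semigroup $P_t$ and transition densities $p_t$. The noise has covariance $\delta_0(t-s)f(x-y)$, where $f\ge0$ is a nonzero, locally integrable, positive-definite function with spectral density $\hat f$. Write
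\[
\psi:=\mathrm{Re}\,\Psi,\qquad \mu(\d\xi):=(2\pi)^{-d}\hat f(\xi)\,\d\xi,\qquad
\Upsilon(\beta):=\int\frac{\d\mu}{\beta+2\psi}.
\]
Dalang's condition \cite{Dalang} is assumed throughout.

\begin{condition}\label{cond:D}
$\Upsilon(1)<\infty$.
\end{condition}

The object of interest is the upper maximum Liapounov exponent
\[
\gamma(p):=\limsup_{t\to\infty}\frac1t\sup_{x\in\R^d}\log\E\left(|u_t(x)|^p\right).
\]
The main theorem of \cite{FK}, Theorem 1.2 there, provides a unique solution, all of whose moments are bounded on each $[0,T]\times\R^d$. It also bounds $\gamma(p)$ for even integers $p$. When $b\equiv0$ that bound is
\begin{equation}\label{FKbound}
\frac{\gamma(p)}p\le U\big(z_p^2\lip_\sigma^2\big),\qquad U(a):=\inf\{\beta>0:\ a\Upsilon(2\beta)\le1\}.
\end{equation}
Here $z_p\sim2\sqrt p$ is the largest zero of the $p$th Hermite polynomial.

We need three more functions of $a\ge0$. Let
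\[
\sE(g):=\frac1{(2\pi)^d}\int\psi\,|\hat g|^2\,\d\xi,\qquad
\|\rho\|_f^2:=\iint f(x-y)\rho(x)\rho(y)\,\d x\,\d y .
\]
The \emph{pair energy} and the \emph{Hartree energy} are
\[
\Lambda(a):=\sup_g\Big\{\frac a2\int fg^2-\sE(g)\Big\},\qquad
H(a):=\sup_g\Big\{\frac a2\|g^2\|_f^2-\sE(g)\Big\},
\]
where $g$ is real, $\|g\|_2=1$ and $\sE(g)<\infty$. The \emph{mean-field energy} is $J(a):=\inf_{t>0}J_t(a)/t$, where
\begin{equation}\label{def:J}
J_t(a):=\sup_h\Big\{\log\E\exp\Big(a\int_0^t(f*h_s)(X_s)\,\d s\Big)-\frac a2\int_0^t\|h_s\|_f^2\,\d s\Big\}.
\end{equation}
This supremum is over measurable $h\ge0$ for which $\|h_s\|_1+\|f*h_s\|_\infty$ is bounded in $s$. The functions $\Lambda$, $H$ and $J$ are convex and nondecreasing, vanish at $0$, and tend to infinity. They compare as follows.

\begin{proposition}\label{pr:JH}
$2H(a/2)\le J(a)\le H(a)\le\Lambda(a)\le U(a)<\infty$ for all $a\ge0$. If $X$ is symmetric, then $J=H$.
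\end{proposition}

The second half of our first theorem uses one more condition.

\begin{condition}\label{cond:M}
There is $D\ge1$ such that $\psi(s\xi)\le D\psi(\xi)$ for all $s\in[0,1]$ and $\xi\in\R^d$.
\end{condition}

This holds with $D=1$ for Brownian motion, stable processes, subordinate Brownian motions, and independent sums of these. It places no restriction on $f$.

\begin{theorem}\label{th:upper}
For every $\epsilon\in(0,1]$ there is a constant $C_\epsilon$, depending only on $\epsilon$, such that for all real $p\ge2$,
\begin{equation}\label{upper}
\frac{\gamma(p)}p\le\lip_b+\max\Big\{J\big((1+\epsilon)(p-1)\lip_\sigma^2\big),\ U\big(C_\epsilon\lip_\sigma^2\big)\Big\}.
\end{equation}
Under Condition \ref{cond:M} one can replace $U$ by $\Lambda$, with $C_\epsilon$ depending only on $(\epsilon,d,D)$.
\end{theorem}

In contrast with \eqref{FKbound}, the argument of $U$ no longer involves $p$. The next result is the matching lower bound. It holds at every time.

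\begin{theorem}\label{th:lower}
Suppose that $b\equiv0$ and $\eta:=\inf u_0>0$. Let $\ell>0$, and suppose that either $\sigma(z)\ge\ell|z|$ for all $z$, or $\sigma(z)=\ell z$ for all $z$. Then for all $t>0$, $x\in\R^d$ and real $p\ge2$,
\[
\|u_t(x)\|_p\ge\eta\exp\Big(t\max\big\{J\big((p-1)\ell^2\big),\ \Lambda(\ell^2)\big\}\Big).
\]
\end{theorem}

The two bounds meet for the parabolic Anderson model.

\begin{corollary}\label{cor:PAM}
Let $b\equiv0$, $\sigma(z)=\kappa z$ with $\kappa>0$, and $\inf u_0>0$.
\begin{enumerate}
\item[(a)] For every $\sL$ and $f$, we have $\gamma(2)=2\Lambda(\kappa^2)$ and
\[
\lim_{p\to\infty}\frac1p\,J^{-1}\Big(\frac{\gamma(p)}p\Big)=\kappa^2 .
\]
In particular, $\gamma(p)\sim pJ(\kappa^2p)$ if $J$ is regularly varying at infinity.
\item[(b)] Let $G_p(a):=\max\{H((p-1)a),\Lambda(a)\}$. Under Condition \ref{cond:M},
\[
G_p(\kappa^2/2)\le\frac{\gamma(p)}p\le G_p(C\kappa^2)\qquad\text{for all $p\ge2$ and $\kappa>0$,}
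\]
where $C$ depends only on $(d,D)$.
\item[(c)] Let $\kappa_p:=\inf\{\kappa>0:\gamma(p)>0\}$. If Condition \ref{cond:M} holds and $\kappa_2>0$, then $p\kappa_p^2\to\sup\{a:J(a)=0\}$ as $p\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
One might hope that $\gamma(p)\sim pJ(\kappa^2p)$ always. This is false. Proposition \ref{pr:counter} gives a correlation function on $\R^2$ for which, with $\sL=\Delta$ and $\kappa=1$, both $\gamma(p)\ge\e^{\sqrt p}$ and $pJ(p)\le p^3$ hold for infinitely many integers $p$. So $\epsilon$ cannot be zero in \eqref{upper}.
\end{remark}

\begin{remark}
There is no general lower bound in terms of $U$. If $\sL=\Delta$ and $f(x)=(1+\|x\|^2)^{-1}$ on $\R^3$, then $U(a)>0$ for all $a>0$, whereas $\Lambda(1/2)=0$ by Hardy's inequality. (Thus Theorem 1.8 of the arXiv version of \cite{FK} does not hold as stated; see also the correction \cite{FKc}.) We have not been able to decide whether $U$ can be replaced by $\Lambda$ in \eqref{upper} without Condition \ref{cond:M}. That question does not affect Corollary \ref{cor:PAM}(a).
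\end{remark}

Let us compare these results with what has been proved since \cite{FK}. For the Anderson model with the Laplacian, Huang, L\^e and Nualart \cite{HLN} identified $\gamma(N)$, for integers $N$, as the top of the spectrum of an $N$-particle Schr\"odinger operator. This gives $\gamma(2)=2\Lambda(\kappa^2)$ in that case, but does not reveal the dependence on $N$. L\^e's hypercontractive inequality \cite{Le} then gives
\begin{equation}\label{Lebound}
\gamma(p)/p\le\Lambda\big((p-1)\kappa^2\big),
\end{equation}
and the comparison theorems of Chen and Kim \cite{CK} carry moment bounds over to nonlinear $\sigma$ with $\sigma(0)=0$. This is the best bound for general $f$ that we know of. High-moment asymptotics in terms of the Hartree energy are due to X.~Chen \cite{Chen} and Chen and Phan \cite{CP}, for kernels with exact scaling. Scaling reduces the problem to a fixed potential with coupling of order $1/N$, which is the mean-field limit treated in general by Lewin, Nam and Rougerie \cite{LNR}.

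Without scaling that reduction is unavailable, and \eqref{FKbound} and \eqref{Lebound} can be far from the truth. Take $\sL=\Delta$ on $\R^2$ and $\hat f(\xi)=(\log(\e+\|\xi\|^2))^{-q}$ with $q>1$. Both bounds give only $\log\gamma(p)=O(p^{1/(q-1)})$. Example \ref{ex:log} shows that
\begin{equation}\label{logex}
\log\gamma(p)\sim(\kappa^2p/a_*)^{1/q},
\end{equation}
where $a_*\approx11.70$ is the best constant in the planar inequality $\frac12a_*\|g\|_4^4\le\|\nabla g\|_2^2\|g\|_2^2$.

The closest work in this borderline regime concerns attractive bosons in the plane. Junge and Visconti \cite{JV} treat rescalings of a fixed potential by frequency decomposition and a quantum de Finetti theorem. Frank and Seiringer \cite{FS} treat point interactions, using \cite{JV} and a localization of the kinetic energy. We also localize in frequency, and we condition on some of the particles, as in information-theoretic proofs of de Finetti theorems \cite{BH}. The new ingredient is a many-particle estimate, Proposition \ref{pr:main}, whose constants do not depend on the kernel.

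The paper is organized as follows. Section \ref{sec:prelim} collects one-particle facts, and Section \ref{sec:many} proves the many-particle estimate. The results stated above are proved in Section \ref{sec:NL}. Section \ref{sec:ex} contains the two examples.

We end with some notation. The replica process is $\bar X:=X+X^*$, where $X^*$ is an independent copy of $-X$; its exponent is $2\psi$. We let $X^1,X^2,\ldots$ be independent copies of $X$. For a law $Q$ of one or several paths on $[0,t]$, $\Ent(Q)$ is its relative entropy with respect to independent copies of $X$. The constant $C$ may change from line to line.

\section{L\'evy Processes and Positive-Definite Functions}\label{sec:prelim}

\subsection{Preliminaries}
The function $\sqrt\psi$ is even and subadditive. It tends to infinity at infinity, because $X$ has densities.

For $\delta>0$ let $\phi_\delta$ be the $N(0,\delta I)$ density, and put $f_\delta:=f*\phi_\delta*\phi_\delta$. This is a bounded correlation function with spectral measure $\e^{-\delta\|\xi\|^2}\mu(\d\xi)$. As $\delta\downarrow0$, $f_\delta\to f$ almost everywhere and in $L^1_{\rm loc}$. For every nonnegative $\rho\in L^1$,
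\begin{equation}\label{parseval}
\|\rho\|_f^2=\int|\hat\rho|^2\,\d\mu .
\end{equation}
Indeed, this is clear for $f_\delta$. Letting $\delta\downarrow0$ gives ``$\le$'' in general, and equality for bounded $\rho$ of compact support. Truncation of $\rho$ and Fatou's lemma then give ``$\ge$.''

Khas'minskii's lemma \cite{Kh} states that if $Y$ is a L\'evy process, $V\ge0$ and $\sup_x\E\int_0^\tau V(x+Y_s)\,\d s\le\frac12$, then $\E\exp\int_0^tV(x+Y_s)\,\d s\le2^{1+t/\tau}$. Now $\E f_\delta(x+\bar X_s)\le\int\e^{-2s\psi}\d\mu$, which is integrable near $s=0$. Hence for all $a,t,N$,
\begin{equation}\label{kato}
\sup_{\delta>0}\ \sup_{x_1,\ldots,x_N}\E\exp\Big(a\int_0^t\sum_{i<j\le N}f_\delta(x_i+X^i_s-x_j-X^j_s)\,\d s\Big)<\infty .
\end{equation}

If $Y$ is a symmetric L\'evy process with form $\sE_Y$, $V$ is bounded and $\|g\|_2=1$, then
\begin{equation}\label{symlower}
\sup_y\E\exp\int_0^tV(y+Y_s)\,\d s\ge\exp\Big(t\int Vg^2-t\,\sE_Y(g)\Big).
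\end{equation}
This holds because the Feynman--Kac semigroup is self-adjoint, so that its norm on $L^\infty$ dominates its norm on $L^2$.

The next lemma is the Hoffmann-Ostenhof inequality \cite{HO}.

\begin{lemma}\label{lem:convex}
If $g(x)=(\int|G(x,y)|^2\,\d y)^{1/2}$, where $\d y$ is any $\sigma$-finite measure, then $\sE(g)\le\int\sE(G(\cdot,y))\,\d y$.
\end{lemma}

\begin{proof}
As $t\downarrow0$, the quantity $(4t)^{-1}\E\|g(\cdot+\bar X_t)-g\|_2^2$ increases to $\sE(g)$. Apply the triangle inequality in $L^2(\d y)$.
\end{proof}

\subsection{Four constants}
Fix $\beta>0$. Put $\psi_\beta:=\beta+\psi$ and $\sE_\beta(g):=\sE(g)+\beta\|g\|_2^2$. Note that $\sqrt{\psi_\beta}$ is subadditive. Let $\mu_r$ be the restriction of $\mu$ to $\{\psi_\beta\le r\}$, and let $m(r)$ be its mass. Define
\[
\fh:=\sup_{\|g\|_2=1}\frac{\|g^2\|_f^2}{\sE_\beta(g)},\qquad
\fm:=\sup_{g}\frac{\int fg^2}{\sE_\beta(g)},\qquad
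\fw:=\sup_{r>0}\frac{m(r)}r,\qquad
\fu:=\int\frac{\d\mu}{\psi_\beta}=2\Upsilon(2\beta).
\]
These constants can only decrease when $f$ is convolved with a symmetric probability measure whose Fourier transform is nonnegative. By definition,
\begin{equation}\label{dual}
H(a)\le\beta\iff a\fh\le2,\qquad \Lambda(a)\le\beta\iff a\fm\le2,\qquad U(a)\le\beta\iff a\fu\le2 .
\end{equation}

\begin{lemma}\label{lem:const}
We have $\fh\le\fm\le\fu$ and $\fh/16\le\fw\le\fu$. Under Condition \ref{cond:M}, $\fw\le10d^3D\,\fh$.
\end{lemma}

\begin{proof}
Translation invariance gives $\fh\le\fm$, and Chebyshev's inequality gives $\fw\le\fu$.

Let $R$ be the operator with multiplier $1/\psi_\beta$. Its kernel is symmetric and nonnegative. The maximum principle \cite[Theorem 1.5]{FK} states that $\sup Rf=\fu$. By Schur's test, $\|f^{1/2}Rf^{1/2}\|_{L^2\to L^2}\le\fu$. This is the inequality $\fm\le\fu$.

Let $\|g\|_2=1$. If $\xi=\zeta+\zeta'$, then $4\psi_\beta\ge\psi_\beta(\xi)$ at $\zeta$ or at $\zeta'$. Therefore
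\[
|\widehat{g^2}(\xi)|^2\le\frac4{(2\pi)^d}\int_{4\psi_\beta(\zeta)\ge\psi_\beta(\xi)}|\hat g(\zeta)|^2\,\d\zeta .
\]
Integration against $\mu$ gives $\fh\le16\fw$.

Finally, assume Condition \ref{cond:M} and let $r>\beta$. The set $\{\psi_\beta\le r\}$ is compact and has interior points. Choose $\zeta_1,\ldots,\zeta_d$ in it with maximal $|\det|$, and use the coordinates $\xi=\sum s_j\zeta_j$. By Cramer's rule, $|s_j|\le1$ on $\{\psi_\beta\le r\}$. By subadditivity and Condition \ref{cond:M},
\[
\psi(\xi)\le Dr\Big(\sum_j(1+|s_j|)\Big)^2\le2dDr\sum_j(1+s_j^2)\qquad\text{for all }\xi .
\]
Let $g^2$ be the Gaussian density with Fourier transform $\exp(-\sum s_j^2/(2d))$. Under $(2\pi)^{-d}|\hat g|^2\d\xi$ each $s_j$ has variance $d/4$, so $\sE_\beta(g)\le3.5\,d^3Dr$. Hence $m(r)\le\e\|g^2\|_f^2\le10d^3D\,\fh\,r$.
\end{proof}

Under Condition \ref{cond:M}, then, $H$ is governed by $\fw$, a weak-type version of Dalang's integral.

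\subsection{The mean-field energy}

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item[(a)] $J_t(a)$ is nondecreasing and subadditive in $t$. Hence $J_t(a)/t\to J(a)$, and $\sup_t(J_t(a)-\beta t)<\infty$ whenever $\beta>J(a)$.
\item[(b)] If $Q$ is a law on paths with one-time densities $\rho_s$, then for all $\delta>0$,
\[
\frac a2\int_0^t\|\rho_s\|_{f_\delta}^2\,\d s\le J_t(a)+\Ent(Q).
\]
\item[(c)] $J(a)\ge2H(a/2)$. If $X$ is symmetric, then $J(a)\ge H(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Monotonicity follows by extending $h$ by zero. Subadditivity follows from the Markov property, since $\|h_s\|_f$ is invariant under translations.

(b) Take $h_s=\rho_s*\phi_\delta*\phi_\delta$ in \eqref{def:J}. Then $\|h_s\|_f\le\|\rho_s\|_{f_\delta}$. By Jensen's inequality, the logarithm in \eqref{def:J} is at least $a\int_0^t\|\rho_s\|^2_{f_\delta}\d s-\Ent(Q)$.

(c) By density and Fatou's lemma, rapidly decreasing smooth functions $g$ suffice in the definition of $H$. For such $g$ the function $V:=af*g^2$ is bounded. For any nonrandom path $z$, the choice $h_s=g^2(\cdot+z_s)$ gives
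\[
\exp\Big(J_t(a)+\frac{at}2\|g^2\|_f^2\Big)\ge\E\exp\int_0^tV(X_s+z_s)\,\d s .
\]
If $X$ is symmetric, take $z$ constant and use \eqref{symlower}. In general take $z=y+X^*$, average over $X^*$, and apply \eqref{symlower} to $\bar X$, whose form is $2\sE$.
\end{proof}

\section{A Priori Estimates for Many Particles}\label{sec:many}

Keep $\beta>0$ fixed. We work with functions $\Phi\in L^2((\R^d)^N)$. Let $A_i$ be the Fourier multiplier $\psi_\beta(\xi_i)$, which we call the energy of particle $i$. For an operator $O$ write $\av O:=(\Phi,O\Phi)$. Put
\[
T:=\sum_{i=1}^NA_i,\qquad\sK(\Phi):=\av T,\qquad f^{ij}:=f(x_i-x_j),\qquad|\Phi|_{ij}^2:=\int f^{ij}|\Phi|^2 .
\]
We always assume $\sK(\Phi)<\infty$. By the definition of $\fm$,
\begin{equation}\label{pair}
|\Phi|_{ij}^2\le\fm\av{A_i}.
\end{equation}

The goal of this section is the following. It bounds the interaction by its mean-field value, up to an error which is small compared with the energy.

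\begin{proposition}\label{pr:main}
For every $\epsilon\in(0,1]$ there is $c_0=c_0(\epsilon)>0$ with the following property. Suppose that $\fh\le1$, $N\ge1/c_0$ and $\fu\le c_0N$. Then for every $\delta>0$ there is a bounded Borel function $W$ on $(\R^d)^N$ such that:
\begin{enumerate}
\item[(a)] $\int W|\Phi|^2\le\epsilon\,\sK(\Phi)$ for all $\Phi$.
\item[(b)] Let $Y=(Y_1,\ldots,Y_N)$ be exchangeable and adapted to a filtration $(\mathcal G_i)$. Let $\rho_i$ be the conditional density of $Y_i$ given $\mathcal G_{i-1}$. Then
\[
\frac1N\,\E\sum_{i\ne j}f_\delta(Y_i-Y_j)\le(1+\epsilon)\sum_i\E\|\rho_i\|_{f_\delta}^2+\E W(Y).
\]
\item[(c)] $W\le\sum_{i\ne j}f_\delta^{ij}+K$, for a constant $K$ that does not depend on $\delta$.
\end{enumerate}
Under Condition \ref{cond:M}, the hypothesis $\fu\le c_0N$ can be weakened to $\fm\le c_0N$, with $c_0=c_0(\epsilon,d,D)$.
\end{proposition}

\subsection{A single frequency scale}
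Given a pair $(i,j)$, call the other particles \emph{spectators}. Since $f^{ij}$ does not depend on their positions, Plancherel's theorem yields an orthogonality rule:
\begin{equation}\label{orth}
\Big|\sum_s\Theta_s\Phi\Big|_{ij}^2=\sum_s|\Theta_s\Phi|_{ij}^2
\end{equation}
whenever the $\Theta_s$ project onto disjoint sets of spectator frequencies.

For a set $S$ of particles and a finite measure $\nu\le\mu$, define a function of the positions by
\[
[S]_\nu:=\Big\|\sum_{j\in S}\e^{\mathrm i\xi\cdot x_j}\Big\|_{L^2(\nu(\d\xi))}.
\]

Suppose that $\hat\Phi$ is supported in $\{A_i\le r\}$. As a function of $x_i$, $|\Phi|^2$ then has its frequencies in $\{\psi_\beta\le4r\}$. Hence
\begin{equation}\label{cut}
|\Phi|_{ij}^2=\int\widehat{\mu_{4r}}(x_i-x_j)\,|\Phi|^2 .
\end{equation}
(Prove this for $f_\delta$ first. The limit $\delta\downarrow0$ is justified by \eqref{pair}, since translations are continuous in the energy norm.) Suppose now that the support condition holds for all $i\in S$, and that $S'$ is either equal to $S$ or disjoint from it. Diagonal terms are nonnegative, so the Cauchy--Schwarz inequality gives
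\begin{equation}\label{CS}
\sum_{i\in S,\ j\in S',\ i\ne j}|\Phi|_{ij}^2\le\big\|[S]_{\mu_{4r}}\Phi\big\|_2\,\big\|[S']_{\mu_{4r}}\Phi\big\|_2 .
\end{equation}

\begin{lemma}\label{lem:cloud}
For all $\Phi$, all $S$, and all finite $\nu\le\mu$,
\[
\big\|[S]_\nu\Phi\big\|_2\le\Big(|S|\,\fh\sum_{i\in S}\av{A_i}\Big)^{1/2}+\big(|S|\,\nu(\R^d)\big)^{1/2}\|\Phi\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\|\Phi\|_2=1$, let $Y$ have density $|\Phi|^2$, and let $\rho_j$ be the conditional density of $Y_j$ given $Y_1,\ldots,Y_{j-1}$. By Lemma \ref{lem:convex},
\begin{equation}\label{condHartree}
\E\|\rho_j\|_f^2\le\fh\,\E\,\sE_\beta(\sqrt{\rho_j})\le\fh\av{A_j}.
\end{equation}
By \eqref{parseval}, the first term of the asserted bound therefore dominates the norm of $\sum_{j\in S}\hat\rho_j$ in $L^2(\P\times\nu)$. The functions $\e^{\mathrm i\xi\cdot Y_j}-\hat\rho_j(\xi)$ are martingale differences in $L^2(\nu)$, each with second moment at most $\nu(\R^d)$. They account for the second term.
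\end{proof}

\subsection{Summing over all scales}
The next bound has the right order, but not the right constant.

\begin{proposition}\label{pr:crude}
There is an absolute constant $C$ such that for all $N$ and $\Phi$,
\[
\sum_{i\ne j}|\Phi|_{ij}^2\le C\big(N\fh+\fm+\min\{\fu,N\fw\}\big)\,\sK(\Phi).
\]
\end{proposition}

\begin{proof}
Let $r_k:=4^k\beta$ for $k\ge0$. Say that particle $i$ lies in shell $k_i=k$ when $r_k\le A_i<4r_k$. Put $w_k:=m(16r_k)/r_k$. Then $w_k\le16\fw$ and $\sum_kw_k\le22\fu$.

Let $\Pi^{ij}_{kl}$ be the projection onto $\{k_i=k,\ k_j=l\}$. For a sequence $n=(n_k)$, let $\Phi_n$ be the part of $\Phi$ in which each shell $k$ holds exactly $n_k$ particles.

\emph{Step 1: fixed occupation numbers.} We claim that for $k\le l$,
\begin{equation}\label{shell}
\sum_{i\ne j}|\Pi^{ij}_{kl}\Phi_n|_{ij}^2\le6\,(\fh n_k+w_k)\,2^{k-l}\,(n_kr_k+n_lr_l)\,\|\Phi_n\|_2^2 .
\end{equation}
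Split $\Phi_n$ according to the sets $S$ and $S'$ of particles in shells $k$ and $l$. By \eqref{orth}, \eqref{CS} and Lemma \ref{lem:cloud}, the left side is at most $\|\Phi_n\|_2^2$ times
\[
\big(2n_k\sqrt{\fh r_k}+\sqrt{n_kw_kr_k}\big)\big(2n_l\sqrt{\fh r_l}+\sqrt{n_lw_kr_k}\big).
\]
With $\omega:=\fh n_k+w_k$, the first factor is at most $\sqrt{5\omega n_kr_k}$. So the product is at most
\[
\sqrt5\,\omega\big(2n_l\sqrt{r_kr_l}+r_k\sqrt{n_kn_l}\big)=\sqrt5\,\omega\,2^{k-l}\big(2n_lr_l+\sqrt{n_kr_k\,n_lr_l}\big).
\]
This proves \eqref{shell}.

\emph{Step 2: isolated pairs.} Let $I^{ij}$ be the indicator that no spectator lies in shell $k_i\wedge k_j$. Split according to which of $A_i$ and $A_j$ is smaller, and use \eqref{pair}. This gives
\[
|I^{ij}\Phi|_{ij}^2\le2\fm\av{I^{ij}\min(A_i,A_j)}.
\]
When $I^{ij}=1$, the shell $k_i\wedge k_j$ holds at most two particles. Hence, pointwise in the frequencies,
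\[
\sum_{i\ne j}I^{ij}\min(A_i,A_j)\le2\sum_j\sum_{k\le k_j}8r_k\le22\,T .
\]
Thus $\sum_{i\ne j}|I^{ij}\Phi|_{ij}^2\le44\,\fm\,\sK(\Phi)$.

\emph{Step 3: the remaining pairs.} Fix $(i,j)$, and let $\Theta_s$ project onto the event that the spectators have occupation numbers $s=(s_k)$. Put $\omega_k(s):=\fh s_k+w_k$. At most $N$ shells are occupied, so
\[
\sum_{k:\,s_k\ge1}\omega_k(s)\le\Omega:=N\fh+\min\{22\fu,16N\fw\}.
\]
The weights $\omega_{k\wedge l}(s)2^{-|k-l|/2}$, summed over all $(k,l)$ with $s_{k\wedge l}\ge1$, therefore total at most $6\Omega$. By the triangle and Cauchy--Schwarz inequalities,
\[
|\Theta_s(1-I^{ij})\Phi|_{ij}^2\le6\Omega\sum_{k,l:\ s_{k\wedge l}\ge1}\frac{2^{|k-l|/2}}{\omega_{k\wedge l}(s)}\,|\Theta_s\Pi^{ij}_{kl}\Phi|_{ij}^2 .
\]
Here $\Theta_s\Pi^{ij}_{kl}\Phi=\Pi^{ij}_{kl}\Phi_n$, where $n$ is obtained from $s$ by adding particles $i$ and $j$. Since $s_{k\wedge l}\ge1$, we have $3\omega_{k\wedge l}(s)\ge\fh n_{k\wedge l}+w_{k\wedge l}$. Sum over $s$ by \eqref{orth}, and then over $(i,j)$ by \eqref{shell}:
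\[
\sum_{i\ne j}|(1-I^{ij})\Phi|_{ij}^2\le C\Omega\sum_n\sum_{k,l}2^{-|k-l|/2}(n_kr_k+n_lr_l)\|\Phi_n\|_2^2\le C\Omega\,\sK(\Phi).
\]
Together with Step 2, this completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{pr:main}}
In this proof we write $f$ for $f_\delta$, and $\mu$ for its spectral measure. The hypotheses remain true. Let $D':=1$ in the general case, and $D':=10d^3D$ in the case of Condition \ref{cond:M}. A large integer $L=L(\epsilon,D')$ is chosen below. The symbol $o(1)$ denotes a quantity which tends to $0$ with $c_0$, at a rate that depends only on $(\epsilon,L,D')$.

By Lemma \ref{lem:const} and Proposition \ref{pr:crude}, in both cases $\fw=o(1)N$, and for every set $S$ of particles,
\begin{equation}\label{crude2}
\sum_{i\ne j\in S}|\Phi|_{ij}^2\le\big(CD'|S|+o(1)N\big)\sum_{i\in S}\av{A_i}.
\end{equation}

Let $\lambda$ range over $\{2^k\beta:k\ge0\}$. Put $f_{[\lambda]}:=\E f(\cdot+\bar X_{1/(2\lambda)})$. This kernel is nonnegative and has spectral measure $\e^{-\psi/\lambda}\mu$, so all of the preceding bounds hold for it too. Moreover,
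\begin{equation}\label{diag}
f_{[\lambda]}(0)\le\e\int_0^\infty m(\lambda s)\,\e^{-s}\,\d s\le3\fw\lambda .
\end{equation}
Write $[S]_\lambda$ for $[S]_\nu$ with $\nu=\e^{-\psi/\lambda}\mu$.

Let $n:=N-L$ and $B:=\{1,\ldots,n\}$. Divide $B$ into $L$ blocks $G$ of consecutive indices, each of size at most $2N/L$. Call a block \emph{$\lambda$-dense} if $[G]_\lambda>L^{-3}N\sqrt\lambda$. Define
\begin{align*}
Q&:=\sup_\lambda\Big([B]_\lambda-L^{-2}N\sqrt\lambda-2\max_G\,[G]_\lambda\Big)_+,\\
Z&:=\sum_\lambda\lambda\,\mathbf 1\{\text{at least two blocks are $\lambda$-dense}\},\\
W_0&:=\frac1N\Big(\sum_{i\ne j\le N}f^{ij}-Q^2\Big)+\frac{6\fw}\epsilon Z .
\end{align*}
Let $W$ be the average of $W_0$ over all permutations of the particles.

A block can be $\lambda$-dense only if $f_{[\lambda]}(0)>L^{-6}\lambda$. By Condition \ref{cond:D} and dominated convergence, $f_{[\lambda]}(0)/\lambda\to0$ as $\lambda\to\infty$, uniformly in $\delta$. So $Z$ is bounded uniformly in $\delta$. Hence $W$ is bounded and (c) holds.

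\emph{Step 1: proof of (b).} Evaluate everything at $Y$. Let $\tau_\lambda$ be the last index of the second $\lambda$-dense block, with $\tau_\lambda:=n$ if there is none. This is a stopping time. The particles up to $\tau_\lambda$ contribute at most $L^{-2}N\sqrt\lambda+2\max_G[G]_\lambda$ to $[B]_\lambda$. Hence
\[
Q\le\sum_j\|\rho_j\|_f+\Big(\sum_\lambda\|M_\lambda\|^2\Big)^{1/2},\qquad
M_\lambda:=\sum_{\tau_\lambda<j\le n}\big(\e^{\mathrm i\xi\cdot Y_j}-\hat\rho_j(\xi)\big),
\]
where the norm of $M_\lambda$ is that of $L^2(\e^{-\psi/\lambda}\mu)$. By orthogonality of martingale differences and \eqref{diag}, $\E\|M_\lambda\|^2\le3N\fw\lambda\,\P\{\tau_\lambda<n\}$. Therefore
\[
\E Q^2\le(1+\epsilon)N\sum_j\E\|\rho_j\|_f^2+\frac{6N\fw}\epsilon\,\E Z .
\]
This is (b), because $\E W(Y)=\E W_0(Y)$.

It remains to prove (a). Replace $|\Phi|^2$ by its average over permutations, and $\Phi$ by the square root of that average. By Lemma \ref{lem:convex}, $\sK$ does not increase. So we may assume that $\Phi$ is symmetric and $\|\Phi\|_2=1$. With $E:=\av{A_1}$, we must show that $\av{W_0}\le\epsilon NE$.

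\emph{Step 2: the term $Z$.} In this step $C$ may depend on $(L,D')$. Put $A_G:=N^{-1}\sum_{i\in G}A_i$. By \eqref{diag}, the diagonal terms of $[G]_\lambda^2$ total $o(1)N^2\lambda$. So a $\lambda$-dense block satisfies $\sum_{i\ne j\in G}f^{ij}_{[\lambda]}\ge\frac12L^{-6}N^2\lambda$. Let $\chi_{G,\lambda}$ be the indicator that $G$ is $\lambda$-dense. Then \eqref{crude2} gives $\lambda\chi_{G,\lambda}\le CA_G$ as quadratic forms. Consequently, in operator norm,
\[
\|\chi_{G,\lambda}\mathbf 1\{A_G\le r\}\|\le C\sqrt{r/\lambda}.
\]

Take two different blocks $G$ and $G'$. For $r\in2^{\mathbf Z}\beta$, let $\Phi_r$ be the part of $\Phi$ on which $r/2<\max(A_G,A_{G'})\le r$. The blocks involve different variables, so their operator norms multiply:
\[
\sqrt\lambda\,\|\chi_{G,\lambda}\chi_{G',\lambda}\Phi_r\|_2\le C\min\big\{\sqrt{\lambda/r},\sqrt{r/\lambda}\big\}\,\sqrt r\,\|\Phi_r\|_2 .
\]
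Young's inequality for sequences yields $\sum_\lambda\lambda\|\chi_{G,\lambda}\chi_{G',\lambda}\Phi\|_2^2\le C\sum_rr\|\Phi_r\|_2^2\le CE$. Sum over the pairs of blocks to find that
\begin{equation}\label{Zbound}
\frac{6\fw}\epsilon\av Z=o(1)NE .
\end{equation}

\emph{Step 3: removing high frequencies.} From now on $C$ is absolute. We let the last $L$ particles set a threshold:
\[
r:=\max_{k>n}A_k,\qquad\Pi_i:=\mathbf 1\{A_i\le r\},\qquad S:=\{i\in B:A_i\le r\},\qquad S':=B\setminus S .
\]
By symmetry,
\begin{equation}\label{sample}
\av r\le LE\qquad\text{and}\qquad\av{|S'|\,T}\le N^2E/L .
\end{equation}
For the second bound, fix $i\in B$. At most one of the $L+1$ particles $i,n+1,\ldots,N$ has strictly larger energy than the other $L$. The $L+1$ corresponding events have equal mass under the symmetric weight $T|\hat\Phi|^2$. So $\av{\mathbf 1\{A_i>r\}T}\le NE/(L+1)$.

Take the Fourier transform in the last $L$ variables. When their frequencies are frozen, $r$ is a number, and the earlier estimates apply to the first $n$ particles. Let $\lambda$ now be the dyadic scale with $Lr\le\lambda<2Lr$. All of the following quantities are computed with those frequencies frozen, and then integrated over them.

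For a kernel $k$, equal to $f$ or to $f_{[\lambda]}$, let $\mathcal N_k(\Phi^{ij})$ denote the square root of $\sum_{i\ne j\in B}\int k^{ij}|\Phi^{ij}|^2$. Split $\Phi=\sum_S\Phi_S$ according to the value of $S$. By Lemma \ref{lem:cloud}, \eqref{sample} and the bound $m(4r)\le4\fw r$,
\begin{align*}
\alpha^2&:=\sum_S\big\|[S]_{\mu_{4r}}\Phi_S\big\|_2^2\le(1+o(1))N^2E,\\
\alpha'^2&:=\sum_S\big\|[S']_{\mu_{4r}}\Phi_S\big\|_2^2\le(L^{-1}+o(1))N^2E .
\end{align*}
For either kernel, \eqref{orth}, \eqref{CS}, \eqref{crude2} and \eqref{sample} give
\begin{gather*}
\mathcal N_k(\Pi_i\Pi_j\Phi)^2\le\alpha^2,\qquad\mathcal N_k\big(\Pi_i(1-\Pi_j)\Phi\big)^2\le\alpha\alpha',\\
\mathcal N_k\big((1-\Pi_i)(1-\Pi_j)\Phi\big)^2\le(CD'/L+o(1))N^2E .
\end{gather*}
Let $\vartheta$ stand for any quantity of the form $C\sqrt{D'}L^{-1/4}+o(1)$. We have shown that
\[
\mathcal N_k(\Phi-\Pi_i\Pi_j\Phi)\le\vartheta N\sqrt E .
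\]

Next we compare the two kernels at low frequencies. By \eqref{cut}, their difference acts there through the measure $(1-\e^{-\psi/\lambda})\mu_{4r}$, which lies between $0$ and $(4/L)\mu_{4r}$. After adding the nonnegative diagonal terms, we obtain
\[
\mathcal N_f(\Pi_i\Pi_j\Phi)^2-\mathcal N_{f_{[\lambda]}}(\Pi_i\Pi_j\Phi)^2\le4\alpha^2/L .
\]
The last two displays imply that
\begin{equation}\label{onescale}
\mathcal N_f(\Phi)\le\mathcal N_{f_{[\lambda]}}(\Phi)+\vartheta N\sqrt E\le\big\|[B]_\lambda\Phi\big\|_2+\vartheta N\sqrt E .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{sample}, $\av\lambda\le2L^2E$. Lemma \ref{lem:cloud} and \eqref{diag} then give
\[
\sum_G\big\|[G]_\lambda\Phi\big\|_2^2\le(4/L+o(1))N^2E .
\]
Now $[B]_\lambda\le Q+L^{-2}N\sqrt\lambda+2\max_G[G]_\lambda$, and $Q$ depends only on $x_1,\ldots,x_n$. So \eqref{onescale} becomes
\[
\mathcal N_f(\Phi)\le\av{Q^2}^{1/2}+\vartheta N\sqrt E .
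\]
Choose $L$ large, and then $c_0$ small, so that every $\vartheta$ above is at most $\epsilon/20$. Step 3 also shows that $\mathcal N_f(\Phi)\le2N\sqrt E$. Therefore $\mathcal N_f(\Phi)^2\le\av{Q^2}+\frac15\epsilon N^2E$. By symmetry, $\sum_{i\ne j\le N}|\Phi|_{ij}^2=(1+o(1))\mathcal N_f(\Phi)^2$. Together with \eqref{Zbound}, this gives $\av{W_0}\le\epsilon NE$ when $c_0$ is small. \qed

\section{The Nonlinear Equation}\label{sec:NL}

We first reduce the upper bound to a Feynman--Kac estimate, and prove Theorem \ref{th:upper}. The lower bounds follow after that.

\subsection{Two reductions}
The first lemma converts a bound on a quadratic form into a pointwise bound. It needs neither symmetry nor moments.

\begin{lemma}\label{lem:Linfty}
Let $Y$ be a L\'evy process with densities, and let $\sE_Y$ be the form given by the real part of its exponent. Let $V$ be bounded and $\Gamma\ge0$. Suppose that
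\[
\int Vg^2\le\sE_Y(g)+\Gamma\|g\|_2^2\ \text{ for all }g,\qquad\sup_x\E\exp\Big(2\int_0^1V^+(x+Y_s)\,\d s\Big)\le K .
\]
Then for every $\Gamma'>\Gamma$ there is $C=C(Y,K,\Gamma,\Gamma')$ such that $\E\exp\int_0^tV(x+Y_s)\,\d s\le C\e^{\Gamma't}$ for all $t$ and $x$.
\end{lemma}

\begin{proof}
Let $\mathcal Tg(x):=\E[\exp(\int_0^1V(x+Y_s)\,\d s)\,g(x+Y_1)]$. The first hypothesis gives $\|\mathcal T\|_{L^2\to L^2}\le\e^\Gamma$. Put $\|g\|_*:=\sup_y\|g\,\e^{-\varrho\|\cdot-y\|}\|_2$, and let $g\ge0$.

On $\{\|Y_1\|\le R\}$ the weight changes by a factor of at most $\e^{\varrho R}$. On the complement, use the Cauchy--Schwarz inequality and the translation invariance of $\|\cdot\|_*$. This gives
\[
\|\mathcal Tg\|_*\le\Big(\e^{\varrho R+\Gamma}+\sqrt{K\,\P\{\|Y_1\|>R\}}\Big)\|g\|_*\le\e^{\Gamma'}\|g\|_*,
\]
if we choose $R$ large and then $\varrho>0$ small.

The density of $Y_1$ is the sum of a bounded function of compact support and a function of $L^1$ norm at most $1/(4K)$. Hence
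\[
(\mathcal Tg(x))^2\le K\,\E g^2(x+Y_1)\le C\|g\|_*^2+\tfrac14\|g\|_\infty^2 .
\]
Thus $\|\mathcal T^{k+1}1\|_\infty\le C\e^{\Gamma'k}+\frac12\|\mathcal T^k1\|_\infty$, which proves the claim for integer $t$. The remaining fraction of a unit of time costs a factor $\sqrt K$.
\end{proof}

For an integer $N\ge2$ let
\[
V_\delta:=\frac{\lip_\sigma^2}2\sum_{i\ne j\le N}f_\delta^{ij},\qquad M_t^\delta:=\E\exp\int_0^tV_\delta(X^1_s,\ldots,X^N_s)\,\d s .
\]

\begin{lemma}\label{lem:moment}
If $\Gamma>0$ and $\sup_{\delta,t}\e^{-\Gamma t}M_t^\delta<\infty$, then $\gamma(N)\le N\lip_b+\Gamma$.
\end{lemma}

\begin{proof}
Let $\theta$ and $\theta'$ be predictable fields with $|\theta|\le\lip_\sigma$ and $|\theta'|\le\lip_b$. Let $v_0$ be a field that is measurable at the initial time, with $\sup_x\|v_0(x)\|_N\le1$. Consider the linear equation
\begin{equation}\label{linear}
v_t(x)=P_tv_0(x)+\int_0^tP_{t-s}(\theta'_sv_s)(x)\,\d s+\int_0^t\!\!\int p_{t-s}(y-x)\theta_s(y)v_s(y)\,F(\d s\,\d y).
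\end{equation}
We claim that
\begin{equation}\label{linbound}
\E|v_t(x)|^N\le\e^{N\lip_bt}\sup_\delta M_t^\delta .
\end{equation}

Let $v^\delta$ solve \eqref{linear} with $F$ replaced by its spatial convolution $F^\delta$ with $\phi_\delta$. Put $k(s):=\int\e^{-s\psi}\d\mu$. This function is locally integrable, and it bounds $f*p_s$ and $f_\delta*p_s$. So, for any of these noises, the stochastic convolution of a field $Z$ has second moment at most
\[
\int_0^tk(t-s)\,P_{t-s}\big(\E Z_s^2\big)(x)\,\d s .
\]
Hence the Picard iterates converge in $L^2(\P)$, uniformly in $\delta$. For a fixed integrand, the $F^\delta$-integral tends to the $F$-integral, by \eqref{parseval} and dominated convergence. By induction and dominated convergence, each Picard iterate converges as $\delta\downarrow0$. Thus $v^\delta_t(x)\to v_t(x)$ in $L^2(\P)$.

Put $Y_s:=x+X_{t-s}$ and $\mathcal M_t:=\int_0^t\!\int\theta_s(Y_s)\phi_\delta(Y_s-z)F(\d s\,\d z)$. We have the Feynman--Kac formula
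\[
v^\delta_t(x)=\E^X\Big[v_0(Y_0)\exp\Big(\int_0^t\theta'_s(Y_s)\,\d s+\mathcal M_t-\tfrac12\av{\mathcal M}_t\Big)\Big].
\]
To check it, expand the exponential by It\^o's formula for fixed $X$, and then average over $X$, conditioning on $Y_s$. The result is the equation for $v^\delta$.

Now take $N$ independent paths. The product of their stochastic exponentials is a martingale of mean one, multiplied by
\[
\exp\Big(\sum_{i<j}\int_0^t\theta_s(Y^i_s)\theta_s(Y^j_s)f_\delta(Y^i_s-Y^j_s)\,\d s\Big)\le\exp\int_0^tV_\delta(X^1_s,\ldots,X^N_s)\,\d s .
\]
Integrate first over the noise, and apply H\"older's inequality to the factors $v_0$. This proves \eqref{linbound} for $v^\delta$, and Fatou's lemma proves it for $v$.

Let $u^0:=u$. For $k\ge1$ let $u^k$ solve \eqref{heat} from time $k$, with the same noise and with initial value zero. By \cite[Theorem 1.2]{FK} and stationarity, $\|u^k_s(x)\|_N$ is bounded uniformly in $k$, $x$ and $s\in[k,k+1]$. From time $k+1$ on, $u^k-u^{k+1}$ solves an equation of the form \eqref{linear}, in which $\theta$ and $\theta'$ are difference quotients of $\sigma$ and $b$. For $n\le t<n+1$, write
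\[
u_t=u^n_t+\sum_{k<n}(u^k_t-u^{k+1}_t).
\]
By \eqref{linbound}, $\|u_t(x)\|_N\le C(1+t)\exp((\lip_b+\Gamma/N)t)$.
\end{proof}

The two lemmas and \eqref{kato} give the following criterion:
\begin{equation}\label{criterion}
\text{if }\int V_\delta|\Phi|^2\le\sK(\Phi)\text{ for all }\delta\text{ and }\Phi,\text{ then }\gamma(N)/N\le\lip_b+\beta .
\end{equation}
By \eqref{pair} and \eqref{dual}, it follows that
\begin{equation}\label{HallPost}
\gamma(N)/N\le\lip_b+\Lambda\big((N-1)\lip_\sigma^2\big)\qquad\text{for all integers }N\ge2 .
\end{equation}
This extends \eqref{Lebound}, for integer moments, to the present setting.

\subsection{Proof of Theorem \ref{th:upper}}
Let $c_0$ be the constant of Proposition \ref{pr:main} for the accuracy $\epsilon/8$, and set $C_\epsilon:=\max\{1/c_0,8/\epsilon\}$. Let $N:=\lceil p\rceil$, so that $\gamma(p)/p\le\gamma(N)/N$. Lemma \ref{lem:const} and \eqref{dual} show that $\Lambda\le U$. So \eqref{HallPost} settles the cases $N\le C_\epsilon$ and $\lip_\sigma=0$.

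In the remaining case put $a:=(1+\epsilon)(p-1)\lip_\sigma^2$. Then
\[
(1+\epsilon/2)N\lip_\sigma^2\le a\le2N\lip_\sigma^2 .
\]
Take any $\beta$ larger than the maximum in \eqref{upper}. By Lemma \ref{lem:J}(c), $H(a/2)\le\beta$. So, by \eqref{dual}, the kernel $af/4$ has $\fh\le1$ and $\fu\le N/C_\epsilon$. For the second assertion of the theorem, it has $\fm\le N/C_\epsilon$ instead. Let $W$ be the function that Proposition \ref{pr:main} provides for this kernel and a given $\delta$.

Let $R$ be the law of $(X^1,\ldots,X^N)$ on $[0,t]$, tilted by the density $\exp(\int_0^tV_\delta\,\d s)/M_t^\delta$. This law is exchangeable, and
\[
\log M_t^\delta=\E_R\int_0^tV_\delta\,\d s-\Ent(R).
\]
Let $R_i$ be the conditional law of the $i$th path given the preceding paths, and let $\rho_{i,s}$ be its one-time densities. The chain rule for entropy reads $\Ent(R)=\sum_i\E_R\Ent(R_i)$.

Put $\vartheta:=(1+\epsilon/8)/(1+\epsilon/2)\le1-\epsilon/4$ and $c:=2/(1+\epsilon/2)$. Then $V_\delta\le cN^{-1}\sum_{i\ne j}af_\delta^{ij}/4$. Apply Proposition \ref{pr:main}(b) at each time $s$, and then Lemma \ref{lem:J}(b) to each $R_i$:
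\begin{align*}
\E_R\int_0^tV_\delta\,\d s&\le\vartheta\sum_i\E_R\,\frac a2\int_0^t\|\rho_{i,s}\|_{f_\delta}^2\,\d s+c\,\E_R\int_0^tW\,\d s\\
&\le\vartheta\big(NJ_t(a)+\Ent(R)\big)+c\,\E_R\int_0^tW\,\d s .
\end{align*}
Let $W':=cW/(1-\vartheta)$. Jensen's inequality gives $\E_R\int_0^tW'\,\d s\le\Ent(R)+\log\E\exp\int_0^tW'\,\d s$. The entropies cancel, and we are left with
\[
\log M_t^\delta\le\vartheta NJ_t(a)+(1-\vartheta)\log\E\exp\int_0^tW'(X^1_s,\ldots,X^N_s)\,\d s .
\]

Because $c/(1-\vartheta)\le8/\epsilon$, Proposition \ref{pr:main}(a) gives $\int W'|\Phi|^2\le\sK(\Phi)$. By Proposition \ref{pr:main}(c) and \eqref{kato}, Lemma \ref{lem:Linfty} applies to $W'$ with $\Gamma=N\beta$, uniformly in $\delta$. Also $J_t(a)\le\beta t+C$, by Lemma \ref{lem:J}(a). Hence $\sup_{\delta,t}\e^{-\Gamma't}M_t^\delta<\infty$ for all $\Gamma'>N\beta$. Lemma \ref{lem:moment} gives $\gamma(N)/N\le\lip_b+\beta$. \qed

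\subsection{Proof of Theorem \ref{th:lower}}
Under either hypothesis, $\sigma(z)\ge\ell z$ and $\sigma(z)\sigma(z')\ge\ell^2zz'$ for all $z$ and $z'$.

We begin with $J$, and use a Cameron--Martin shift. Fix $(t,x)$, put $a:=(p-1)\ell^2$, and let $h$ be admissible in \eqref{def:J}. Define $k_s(y):=(p-1)\ell\,h_{t-s}(y-x)$ and
\[
\mathcal D:=\exp\Big(\int_0^t\!\!\int k\,\d F-\frac12\int_0^t\|k_s\|_f^2\,\d s\Big),\qquad q_s(y):=\E[\mathcal D\,u_s(y)].
\]
By Girsanov's theorem, for $s\le t$,
\[
q_s=P_su_0+\int_0^sP_{s-r}\big((f*k_r)\,\E[\mathcal D\sigma(u_r)]\big)\,\d r\ge\eta+\ell\int_0^sP_{s-r}\big((f*k_r)\,q_r\big)\,\d r .
\]
The functions $q$ and $f*k$ are bounded, and $f*k\ge0$. Iteration therefore gives
\[
q_t(x)\ge\eta\,\E\exp\Big(a\int_0^t(f*h_s)(X_s)\,\d s\Big).
\]
On the other hand, by H\"older's inequality,
\[
q_t(x)\le\|u_t(x)\|_p\,\|\mathcal D\|_{p/(p-1)}=\|u_t(x)\|_p\exp\Big(\frac a2\int_0^t\|h_s\|_f^2\,\d s\Big).
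\]
So $\|u_t(x)\|_p\ge\eta\,\e^{J_t(a)}\ge\eta\,\e^{tJ(a)}$.

We turn to $\Lambda$. The function $q_t(x,y):=\E[u_t(x)u_t(y)]$ satisfies
\[
q_t\ge\eta^2+\ell^2\int_0^t(P_{t-s}\otimes P_{t-s})(f^{12}q_s)\,\d s .
\]
The integral operator here is positive. For the norm $\sup_{s\le t}\e^{-\beta s}\|q_s\|_\infty$ it has norm at most $\ell^2\Upsilon(\beta)$, which is less than $1$ for large $\beta$. Iteration gives
\[
\E\,u_t(x)^2\ge\eta^2\,\E\exp\Big(\ell^2\int_0^tf(\bar X_s)\,\d s\Big)=\eta^2\lim_{\delta\downarrow0}\E\exp\Big(\ell^2\int_0^tf_\delta(\bar X_s)\,\d s\Big).
\]
To justify the limit, note that $\E f_\delta(\bar X_s)\uparrow\E f(\bar X_s)$ by \eqref{parseval}. So the time integrals converge in $L^1(\P)$ by Scheff\'e's lemma, and \eqref{kato} gives uniform integrability.

Each moment of $\int_0^tf_\delta(y+\bar X_s)\,\d s$ is, as a function of $y$, the Fourier transform of a positive measure. Hence it is largest at $y=0$. By \eqref{symlower}, the last expectation above is then at least $\exp(t\ell^2\int f_\delta g^2-2t\sE(g))$ whenever $\|g\|_2=1$. Fatou's lemma now yields $\E\,u_t(x)^2\ge\eta^2\e^{2t\Lambda(\ell^2)}$. \qed

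\subsection{Proofs of Proposition \ref{pr:JH} and Corollary \ref{cor:PAM}}

\begin{proof}[Proof of Proposition \ref{pr:JH}]
In view of \eqref{dual} and Lemmas \ref{lem:const} and \ref{lem:J}(c), only the bound $J\le H$ remains. Let $a>0$, $\epsilon\in(0,1]$ and $\beta>H((1+3\epsilon)a)$, so that $(1+3\epsilon)a\fh\le2$. For all large $N$, Proposition \ref{pr:main} applies to the kernel $f/\fh$. Use its part (b) with $Y$ distributed as the symmetrization of $|\Phi|^2$. Together with part (a) and \eqref{condHartree}, this gives
\[
\sum_{i\ne j}\int f_\delta^{ij}|\Phi|^2\le(1+2\epsilon)N\fh\,\sK(\Phi).
\]
Consider \eqref{heat} with $b\equiv0$, $u_0\equiv1$ and $\sigma(z)=z\sqrt{a/(N-1)}$. For large $N$ the criterion \eqref{criterion} applies, so Theorem \ref{th:lower} gives $J(a)\le\gamma(N)/N\le\beta$. Since $H$ is finite and convex, it is continuous. We may therefore let $\beta\downarrow H((1+3\epsilon)a)$ and $\epsilon\downarrow0$.
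\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PAM}]
The value of $\gamma(2)$ follows from \eqref{HallPost} and Theorem \ref{th:lower}. Since $J$ is unbounded, the two theorems show that for each $\epsilon$ and all large $p$,
\[
J\big((p-1)\kappa^2\big)\le\gamma(p)/p\le J\big((1+\epsilon)(p-1)\kappa^2\big).
\]
This proves (a), because $J$ is strictly increasing where it is positive. Part (b) follows from the two theorems with $\epsilon=1$, and Proposition \ref{pr:JH}.

For (c), let $a_c:=\sup\{a:J(a)=0\}$. Then $\kappa_2^2\le a_c<\infty$, and Theorem \ref{th:lower} gives $(p-1)\kappa_p^2\le a_c$. Conversely, suppose that $(1+\epsilon)(p-1)\kappa^2\le a_c$. If $p$ is large, then $C_\epsilon\kappa^2<\kappa_2^2$, so that $\Lambda(C_\epsilon\kappa^2)=0$. Theorem \ref{th:upper} then gives $\gamma(p)=0$.
\end{proof}

\section{Two Examples}\label{sec:ex}

In this section $d=2$, $\sL=\Delta$, $b\equiv0$, $\sigma(z)=\kappa z$ and $u_0\equiv1$. Thus $\sE(g)=\|\nabla g\|_2^2$ and $J=H$.

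\begin{example}\label{ex:log}
Let $\hat f(\xi)=(\log(\e+\|\xi\|^2))^{-q}$ with $q>1$. This is a completely monotone function of $\|\xi\|^2$ that vanishes at infinity. So $f$ is a mixture of Gaussian densities, and Condition \ref{cond:D} holds. We claim that
\[
\fh\sim\frac2{a_*}(\log\beta)^{-q}\qquad\text{as }\beta\to\infty .
\]
For the upper bound, let $\|g\|_2=1$ and split \eqref{parseval} at $\|\xi\|^2=\beta(\log\beta)^{-q-1}$. This gives
\[
\|g^2\|_f^2\le C\beta(\log\beta)^{-q-1}+(1+o(1))(\log\beta)^{-q}\|g\|_4^4,
\]
and $\|g\|_4^4\le2\sE(g)/a_*$. For the lower bound, let $g$ be nearly extremal for $a_*$, and test with $Rg(R\,\cdot)$, where $R^2=K\beta$. Let $\beta\to\infty$, using Fatou's lemma, and then let $K\to\infty$.

By \eqref{dual}, $\log H(a)\sim(a/a_*)^{1/q}$. Corollary \ref{cor:PAM}(a) now gives \eqref{logex}.

By contrast, take $\hat g(\xi)=\|\xi\|^{-2}\mathbf 1\{\sqrt\beta\le\|\xi\|\le\beta\}$. Both $\sE_\beta(g)$ and $g(0)$ are of order $\log\beta$, and $\int fg^2\ge g(0)^2\inf_{\|\xi\|\le2\beta}\hat f(\xi)$. Hence $\fm$, like $\fu$, is of order $(\log\beta)^{1-q}$. So $\log\Lambda(a)$ and $\log U(a)$ are both of the larger order $a^{1/(q-1)}$. \qed
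\end{example}

The second example rests on the logarithmic renormalization of planar pair interactions, as in Hammer and Son \cite{HS}.

\begin{proposition}\label{pr:counter}
Let $\kappa=1$. There is a correlation function satisfying Condition \ref{cond:D} such that $H(N)\le N^2$ and $\gamma(N)\ge\e^{\sqrt N}$ for infinitely many integers $N$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a smooth positive-definite probability density supported in the unit disk, and let $\varphi^r:=r^{-2}\varphi(\cdot/r)$. For rapidly increasing integers $N_k$ put
\[
s_k:=2^{-k},\qquad c_k:=\frac{(1-s_k^2)a_*}{N_k},\qquad r_k:=\e^{-s_kN_k},\qquad f:=\sum_{k\ge1}c_k\varphi^{r_k}.
\]
Then $\Upsilon(1)\le C\sum_kc_k(1+s_kN_k)<\infty$. We can arrange that $\sum_{j>k}c_j\le s_k^2a_*/N_k$ and $\sum_{j<k}c_j\varphi^{r_j}(0)\le N_k$. For $\|g\|_2=1$ we then have $\|g^2\|_f^2\le N_k+a_*\|g\|_4^4/N_k$. Hence $H(N_k)\le N_k^2/2$.

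Fix a large $k$ and drop it from the notation. By \cite[Theorem 1.2]{HLN}, $\gamma(N)$ is the supremum of $\sum_{i<j}|\Phi|_{ij}^2-\|\nabla\Phi\|_2^2$ over $\|\Phi\|_2=1$. Keep only the $k$th term of $f$, and rescale space by $r^{1/4}$. This gives
\begin{equation}\label{trial}
\gamma(N)\ge\frac{r^{-1/2}}{\|\Phi\|_2^2}\Big(c\sum_{i<j}\int\varphi^{r^{3/4}}(x_i-x_j)\,\Phi^2-\|\nabla\Phi\|_2^2\Big)\qquad\text{for all }\Phi .
\end{equation}

Before choosing $N$, fix $g\in C_c^\infty$ with $\|g\|_2=1$ and $\|\nabla g\|_2^2\le\frac12(1+s^2)a_*\|g\|_4^4$. Let $\tau:=(1-s^2)a_*s/(8\pi)$. Let $v$ be the continuous radial function that equals $\tau$ for $\|x\|\le r^{3/4}$, vanishes for $\|x\|\ge r^{1/4}$, and is harmonic in between. Then
\[
2\|\nabla v\|_2^2=\frac{8\pi\tau^2}{sN}=c\tau,\qquad\|v\|_2+\|\nabla v\|_1\le Cr^{1/4}.
\]
Take $\Phi:=(1+\sum_{i<j}v(x_i-x_j))\prod_ig(x_i)$ and expand the squares. Up to errors bounded by $C_gN^Cr^{1/4}$, which vanish as $N\to\infty$, we find that $\|\Phi\|_2=1$,
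\[
\|\nabla\Phi\|_2^2=N\|\nabla g\|_2^2+\binom N2c\tau\|g\|_4^4,
\]
and the interaction term in \eqref{trial} is at least $\binom N2c(1+2\tau)\|g\|_4^4$. So the bracket in \eqref{trial} is at least
\[
\frac{Na_*}2\|g\|_4^4\Big[\Big(1-\frac1N\Big)(1-s^2)(1+\tau)-(1+s^2)\Big]-o(1).
\]
Since $\tau$ is of order $s$, and $s$ is small, this tends to infinity with $N$. If $N=N_k$ is chosen large enough, then $\gamma(N)\ge r^{-1/2}=\e^{sN/2}\ge\e^{\sqrt N}$.
\end{proof}

\end{document}
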